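# THE STABILITY THRESHOLD AND INVARIANT MEASURES FOR SEMILINEAR WAVE EQUATIONS WITH MULTIPLICATIVE NOISE

Claude

*Autonomous unpublished manuscript*

Damped wave equations with a polynomial nonlinearity and a nondegenerate white-in-time random potential are considered in a bounded domain of dimension at most three. Their invariant measures are classified by the sign of the Lyapunov exponent $\lambda$ of the null solution. If $\lambda<0$, every solution decays exponentially almost surely. If $\lambda=0$, the point mass at zero is still the only invariant measure. If $\lambda>0$, there is exactly one other ergodic invariant measure, and it attracts every nonzero solution of finite energy. No restriction is placed on the size of the damping, the noise or the nonlinearity. An example shows that all three cases occur for the cubic equation.

## 1. Introduction.

A vibrating medium can draw energy from random fluctuations of its restoring force. A basic model of this parametric excitation is

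$$\partial_t^2u=\Delta u-2\alpha\,\partial_tu+f(u)+u\,\partial_tW,\qquad u|_{\partial D}=0,\tag{1.1}$$

where $D\subset\mathbf R^d$ is bounded, $\alpha>0$, $f$ is a polynomial with $f(0)=0$, and $W$ is a Wiener random field. We ask whether the medium comes to rest or reaches a nontrivial statistical equilibrium, and whether that equilibrium is unique.

Chow [8] studied a class of equations containing (1.1). He gave sufficient conditions for exponential stability, and he obtained a unique invariant measure when the coefficients have small Lipschitz constants. He left invariant measures under polynomial growth as an open problem. For additive noise much is now known: see Barbu and Da Prato [1], Martirosyan [18], and the recent spectral gap theorem of Liu and Lu [17] for the cubic equation. For multiplicative noise, existence was proved by Brzeźniak, Ondreját and Seidler [6]. For (1.1), however, the point mass $\delta_0$ is always invariant. An existence theorem therefore does not answer our questions, and uniqueness may fail.

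For ordinary stochastic equations the answer is given by the sign of the Lyapunov exponent at zero (Baxendale [2]). That theory rests on the compactness of the unit sphere. In infinite dimensions, a phase transition for order-preserving parabolic equations was found in [15], and persistence criteria were developed in [11]. Hairer and Rosati [14] controlled the angular part of linear parabolic equations without order preservation, and they pointed out how little is known about the nonlinear problem. Nonuniqueness of invariant measures caused by a positive transverse exponent has recently been shown for the two-dimensional Navier–Stokes equations [21].

The wave equation has neither order preservation nor parabolic smoothing. To see the difficulty, start the linearized equation in a mode of frequency $\omega$. On a bounded time interval the noise changes the solution by a relative amount $O(1/\omega)$. So the solution decays like $e^{-\alpha t}$ for a long time when $\omega$ is large, however unstable the equation may be. The damping does not push energy back to low frequencies, and there is no uniform time after which an instability is felt.

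We prove that the finite-dimensional picture nevertheless holds, including the critical case. To our knowledge this is the first such classification for a hyperbolic stochastic equation.

## 2. Summary of results.

Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(D)$. Let $e_k$ be the Dirichlet eigenfunctions, with $-\Delta e_k=\eta_ke_k$ and $e_1>0$, and put $B=(-\Delta)^{1/2}$. We impose Conditions A:

**(A1)** $D$ is connected with smooth boundary and $d\le3$. The real polynomial $f$ has odd degree $p\ge3$, a negative leading coefficient and $f(0)=0$. If $d=3$, then $p=3$.

**(A2)** $W=\sum_j\varphi_j\beta_j(t)$, with independent Brownian motions $\beta_j$ and $\sum_j\|\varphi_j\|_{C^1(\bar D)}<\infty$.

**(A3)** For some $s>0$ and $\varepsilon\in(0,1]$, we have $\sum_j(\varphi_j,h)^2\ge\varepsilon^2\|B^{-s}h\|^2$ for all $h\in L^2$.

The powers in (A1) are those of [8], Example 1. Conditions (A2) and (A3) hold, for instance, if $\varphi_j=j^{-r}e_j$ with $r$ large.

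The state is $x=(u,v)$, where $v=\partial_tu+\alpha u$. It lies in $\mathcal H=H_0^1\times L^2$, with norm $|x|^2=\|\nabla u\|^2+\|v\|^2$ and inner product $\langle\cdot,\cdot\rangle$. Let $P_t$ be the transition semigroup, and let $S_{t',t}$ be the flow of the equation linearized at zero. By Kingman's theorem,

$$\lambda=\lim_{t\to\infty}t^{-1}\log\|S_{0,t}\|$$

exists almost surely and is constant.

**THEOREM 2.1.** *Assume Conditions A.*

(i) *If $\lambda<0$, then for every initial state $\limsup t^{-1}\log|x_t|\le\lambda$ a.s.*

(ii) *If $\lambda=0$, then $\delta_0$ is the only invariant probability measure, and $T^{-1}\int_0^T\mathbb E|x_t|^2dt\to0$ for every initial state.*

(iii) *If $\lambda>0$, there is exactly one invariant probability measure $\mu$ with $\mu(\{0\})=0$. It has full support and finite moments of all orders, and $P_t(x,\cdot)\to\mu$ weakly for every $x\in\mathcal H\setminus\{0\}$.*

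In particular, a nontrivial stationary solution exists if and only if $\lambda>0$.

Section 3 collects energy and pathwise estimates. The main tool, proved in Section 4, is a small-ball estimate for the matrix coefficients of the linear flow. In Section 5 it is used to approximate $\log\|S_{m,n}\|$ by a martingale with drift. Parts (i) and (ii) are proved in Section 6, and part (iii) in Sections 7 and 8. Examples are given in Section 9. They rely on continuity properties of $\lambda$ established in the Appendix.

We do not treat finite-rank noise or gradient-dependent coefficients, and we obtain no rate of convergence in (iii).

## 3. Energy inequality and pathwise estimates.

Let $\mathcal H^r$ be the space with norm $|x|_r^2=\sum_k(\eta_k/\eta_1)^r(\eta_ku_k^2+v_k^2)$, and fix $\sigma=1/4$. The operator $J(u,v)=(v,\Delta u)$ generates a group $U_t$ that is unitary on each $\mathcal H^r$. Put $U=U_1$, $b=\alpha^2+f'(0)$ and $g(u)=f(u)-f'(0)u$. Then (1.1) becomes

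$$dx=(J-\alpha)x\,dt+\big(0,\ (bu+g(u))\,dt+u\,dW\big).\tag{3.1}$$

Choose $C_1$ so large that $V(u)=C_1u^2-\int_0^uf$ satisfies $V\asymp u^2+|u|^{p+1}$ and $V\le uV'\le CV$. Define the energy $\mathcal E(x)=|x|^2+2\int_DV(u)$. With $b_1=\alpha^2+2C_1$, the energy equation (cf. [8]) gives

$$d\mathcal E\le\Big(-\alpha\mathcal E+2b_1(u,v)+\sum_j\|\varphi_ju\|^2\Big)dt+2(v,u\,dW).\tag{3.2}$$

For a path $w$ of the noise, the variable $z=v-uw$ turns (3.1) into

$$\dot u=z-\alpha u+wu,\qquad \dot z=\Delta u-\alpha z+bu+g(u)-wz-w^2u.\tag{3.3}$$

This system makes sense for every $w$ in the space $\mathbb W$ of continuous paths $[0,1]\to C^1(\bar D)$ starting at zero. Let $\Phi(x,w)$ be the state at time one, and write $\Phi_t$ for other time intervals. Then $x_n=\Phi(x_{n-1},W_n)$, where the increments $W_n$ are independent with a common Gaussian law $\gamma$. Set

$$A_n=A(W_n)=e^\alpha S_{n-1,n},\qquad A_{m,n}=A_n\cdots A_{m+1},\qquad\Lambda=\lambda+\alpha.$$

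By (A3) and duality, each $\psi$ in the domain of $B^s$ can be written as

$$\psi=\sum_jc_j\varphi_j,\qquad |c|_{\ell^2}\le\varepsilon^{-1}\|B^s\psi\|.\tag{3.4}$$

Hence $w$ is a Cameron–Martin path whenever $\dot w$ is a step function with values in the span of the $e_k$. Such paths belong to the support of $\gamma$.

**LEMMA 3.1 (Pathwise estimates).** *The map $\Phi$ is real analytic, with derivatives bounded on bounded sets. The map $A(w)$ is entire, and $\|A(w)\|\le e^{C(1+\|w\|)}$ for complex $w$. There are variables $K_n=K(W_n)\ge2$, with all moments finite, such that $A_n=U+R_n$ and*

$$\|R_n\|_{\mathcal H\to\mathcal H^\sigma}+\|R_n\|_{\mathcal H^{-\sigma}\to\mathcal H}\le K_n,\qquad\|A_n^{\pm1}\|_{\mathcal H^r\to\mathcal H^r}\le K_n\quad(|r|\le\sigma),\tag{3.5}$$

$$K_n^{-1}\mathcal E(x_{n-1})\le\mathcal E(x_t)\le K_n\mathcal E(x_{n-1})\qquad(n-1\le t\le n),\tag{3.6}$$

$$|x_n-S_{n-1,n}x_{n-1}|\le K_n|x_{n-1}|^2\qquad\text{if }|x_{n-1}|\le1,\tag{3.7}$$

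$$|x_n-e^{-\alpha}Ux_{n-1}|_\sigma\le K_n(1+|x_{n-1}|)^C.\tag{3.8}$$

*The logarithm of the Lipschitz constant of $\Phi(\cdot,W_n)$ on the unit ball about $x$ is at most $K_n(1+|x|)^C$. The operator $D_x\Phi-e^{-\alpha}U$ is a.s. compact. For Cameron–Martin $w$, the map $x\mapsto\Phi_t(x,w)-e^{-\alpha t}U_tx$ takes weakly convergent sequences to norm convergent ones.*

PROOF. Put $k=1+\|w\|$ and $B_k=(B^2+k^2)^{1/2}$. Regard (3.3) as a perturbation of the group generated by $(u,z)\mapsto(z,-B_k^2u)$. When $g=0$, the perturbation has size at most $Ck$ in both of the norms $\|B_ku\|+\|z\|$ and $\|u\|+\|B_k^{-1}z\|$, also for complex $w$. So the linear flow and its inverse are bounded by $e^{Ck}$ on $\mathcal H^r$ for $-1\le r\le0$.

In the nonlinear case, the logarithmic derivative of $\|B_ku\|^2+\|z\|^2+2\int V(u)$ is bounded by $Ck$ in absolute value. This gives global existence and (3.6). The map $g:H_0^1\to L^2$ is polynomial and vanishes to second order at zero. Analyticity, (3.7) and the Lipschitz bound now follow from Picard iteration and Gronwall's lemma.

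For a linear solution with data in $\mathcal H^r$, $-1\le r\le0$, and for $\varphi\in C^1$, the function $t\mapsto U_{-t}(0,\varphi u_t)$ is bounded in $\mathcal H^{r+1}$ and Lipschitz in $\mathcal H^r$. It is therefore $3/4$-Hölder in $\mathcal H^{r+\sigma}$. Young's inequality bounds the noise term of Duhamel's formula in $\mathcal H^{r+\sigma}$ by $e^{Ck}\|w\|_{C^{1/3}}|x|_r$. This proves the bounds on $R_n$. The other bounds in (3.5) follow from $A^{-1}=U^{-1}-U^{-1}RA^{-1}$. We may take $K=e^{Ck}(1+\|w\|_{C^{1/3}})^C$.

The same argument, with $r=0$, applies to the noise term of the nonlinear equation. For the remaining term we use

$$\|g(u)\|_{H^{1/4}}\le C\|g(u)\|_{W^{1,10/7}}\le C\|\nabla u\|\,\|g'(u)\|_{L^5}.$$

For $d\le2$, Sobolev's inequality then gives (3.8). For $d=3$, we apply to (3.3) the Strichartz estimate of [7]: the first component of $U_tx$ has $L^5(0,1;L^{10})$ norm at most $C|x|$.

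The variational equation has the additional potential $g'(u)\in C([0,1];L^3)$. This can be approximated by bounded potentials, which act compactly from $H_0^1$ to $L^2$. So $D_x\Phi-e^{-\alpha}U$ is compact. Finally, weak limits of solutions are solutions, so the last assertion follows from (3.8) and uniqueness. □

In particular $\Lambda\ge0$, since $A_{0,n}-U^n$ is compact. Put $\Sigma_{m,n}=\sum_{m<i\le n}\log K_i$. By Chernoff's bound, $\mathbb P(\Sigma_{0,n}>Cn)\le e^{-n}$.

**LEMMA 3.2 (Dissipation).** *For $q\ge1$ we have $\mathbb E\,\mathcal E(x_t)^q\le e^{-ct}\mathcal E(x)^q+C_q$, and*

$$\mathbb E|x_n-e^{-\alpha n}U^nx|_\sigma\le C+Ce^{-cn}(1+|x|)^C.\tag{3.9}$$

*Given $R,\delta>0$, for large $n$ the probability $\mathbb P(|x_n|<\delta)$ is bounded away from zero on $\{|x|\le R\}$. Also $\mathbb P(\|S_{0,n}\|<\delta)>0$ for large $n$.*

PROOF. Since $\|u\|^2\le C(1+\mathcal E)^{1/2}$, the first estimate follows from (3.2) and Itô's formula. Summing (3.8) then gives (3.9).

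Take $w(t)=tQ$, where $Q$ is a finite sum of eigenfunctions close to $-b_1$ in $L^3$. Along this path $\dot{\mathcal E}\le-\alpha\mathcal E/2$. The flow is Lipschitz in $w$ on bounded sets, and $w$ lies in the support of the noise. This proves the third assertion. For the last one take $Q$ close to $-b$. □

Consequently every invariant probability measure of $P_1$ has all moments, and the laws of $x_n$, $n\ge0$, are tight.

## 4. A small-ball estimate.

We measure the frequency of $y\ne0$ by

$$h_+(y)=\log\frac{|y|_\sigma}{|y|},\qquad h_-(y)=\log\frac{|y|}{|y|_{-\sigma}}.$$

Then $0\le h_-\le h_+$, and applying $A_n$ or $A_n^*$ changes either quantity by at most $2\log K_n$. If $y=y'+r$ with $|y'|\le|y|/2$, then $|y|^2/2\le\langle y,r\rangle\le|y|_{-\sigma}|r|_\sigma$. Hence

$$h_-(y)\le\log(2|r|_\sigma/|y|).\tag{4.1}$$

In this section the constants do not depend on $\varepsilon$. They are uniform when $b$ and the sum in (A2) stay bounded.

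**LEMMA 4.1.** *There is $T_*$, depending only on $D$ and a bound for $|b|$, such that for unit vectors $y,\ell$ and $a\ge\max\{h_-(y),h_-(\ell),C\}$,*

$$\mathbb E\langle\ell,e^{\alpha T_*}S_{0,T_*}y\rangle^2\ge\varepsilon^8e^{-Ca}.$$

PROOF. Put $\rho=e^{-a}$. By interpolation, $|y|_{-1}$ and $|\ell|_{-1}$ are at least $\rho^4$. The flow $e^{\alpha t}S_{0,t}$ solves $\partial_t^2u=\Delta u+bu+u\dot W$. Let $\omega_k^2=\eta_k-b$, which may be negative, and let $G_t$ multiply the $k$th mode by $\sin(\omega_kt)/\omega_k$.

Consider the equation without noise. Let $u(t)$ be its solution from $y$. Define $q(t)\in L^2$ by letting $(q(t),h)$ be the pairing of $\ell$ with the state reached at time $T_*$ from $(0,h)$ at time $t$. For $\mathbf t=(t_1<\dots<t_4)$ put

$$F(\mathbf t;\psi_1,\dots,\psi_4)=\big(q(t_4),\ \psi_4G_{t_4-t_3}\psi_3G_{t_3-t_2}\psi_2G_{t_2-t_1}\psi_1u(t_1)\big).$$

The fourth Wiener chaos shows that the expectation in question is at least

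$$\int\sum_{j_1,\dots,j_4}F(\mathbf t;\varphi_{j_1},\dots,\varphi_{j_4})^2\,d\mathbf t.\tag{4.2}$$

The form $F$ is bounded on $(L^3)^4$, because $G_t:L^2\to H_0^1\subset L^6$.

We shall use the following approximation, obtained by mollifying and cutting off. For $\psi\in H^1(D)$ and small $\delta$ there is $\psi^\delta\in C_c^\infty$, supported at distance at least $\delta$ from $\partial D$, with

$$\|\psi-\psi^\delta\|_{L^3}\le C\delta^c\|\psi\|_{H^1},\qquad\|\psi^\delta\|_{C^N}\le C_N\delta^{-N-2}\|\psi\|_{H^1}.\tag{4.3}$$

*Step 1. A positive kernel.* Let $k(\tau)$ be $(4\pi)^{-1/2}e^{-\tau^2/4}$ multiplied by a smooth even cutoff at scale $T_1$, vanishing for $|\tau|\ge T_1$. The operator

$$M=-2\int_0^{T_1}k'(\tau)G_\tau\,d\tau$$

has multipliers $\int k(\tau)\cos(\omega_j\tau)\,d\tau=e^{b-\eta_j}+o(1)\eta_j^{-N}$ as $T_1\to\infty$, for every $N$.

The Dirichlet heat kernel at time one is at least $c\,e_1\otimes e_1$ [9]. Also $|e_j|\le C\eta_j^Ce_1$, since $e_1\asymp\operatorname{dist}(\cdot,\partial D)$. So we can fix $T_1$ such that $M$ has a $C^1$ kernel bounded below by $c\,e_1\otimes e_1$. Set $T_*=T_1+3$.

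*Step 2. Connecting $u$ to $q$.* Averaging mode by mode over unit time intervals, we find $t_1\in[0,1]$ and $t_4\in[T_*-1,T_*]$ such that $u=u(t_1)$ and $q=q(t_4)$ satisfy

$$\|u\|\ge c\rho^4,\qquad\|B^{-1}q\|\ge c\rho^4.$$

By the inequalities of Hölder and Hardy, $\|u\|^2\le(u^2,e_1)^{2/3}\|u/e_1\|^{2/3}\le C(u^2,e_1)^{2/3}$. Hence $\Theta=M(u^2)\ge\rho^Ce_1$.

Apply (4.3) to $B^{-2}q$. This gives $\chi$, supported at distance $\rho^C$ from the boundary, with $(q,\chi)\ge\rho^C$ and $\|\chi\|_{C^1}\le\rho^{-C}$. Put $\psi_4=\chi/\Theta$. Then $\|\psi_4\|_{C^1}\le\rho^{-C}$ and $(u^2,M(\psi_4q))=(\chi,q)$. So for some $\tau\in[0,T_1]$ the function $\psi_1=G_\tau(\psi_4q)$ satisfies

$$|(u^2,\psi_1)|\ge\rho^C,\qquad\|\psi_1\|_{H^1}\le\rho^{-C}.$$

Testing against $u$ shows that $\zeta=u\psi_1$ has $\|B^{-1}\zeta\|\ge\rho^C$.

*Step 3. Using the remaining time.* Take $t_3=t_4-\tau$, $\psi_3=u$ and $\psi_2=1$. Note that $t_3-t_1\ge1$. With $t_2=(t_1+t_3+r)/2$ and $r\in[0,1]$,

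$$F=(\zeta,G_{t_3-t_2}G_{t_2-t_1}\zeta)=\sum_k\zeta_k^2\,\frac{\cos\omega_kr-\cos\omega_k(t_3-t_1)}{2\omega_k^2}.$$

The value at $r=0$ minus the average over $r\in[0,1]$ equals

$$\sum_k\zeta_k^2\,\frac{1-\sin\omega_k/\omega_k}{2\omega_k^2}\ge c\|B^{-1}\zeta\|^2.$$

Thus $|F|\ge\rho^C$ at some point $\mathbf t$ of the closed simplex.

This bound survives when each $\psi_i$ is replaced by $\psi_i^\delta$, with $\delta$ a large power of $\rho$. After the replacement $F$ is Lipschitz in $\mathbf t$ with constant $\rho^{-C}$, so its $L^2(d\mathbf t)$ norm is at least $\rho^C$. Expanding each $\psi_i^\delta$ by (3.4) and applying the Cauchy–Schwarz inequality bounds (4.2) below by $\varepsilon^8\rho^C$. □

Dilating time and space by the same factor preserves Conditions A and the sign of $\lambda$. From now on we take $T_*$ as the unit of time.

We need the geometric Kannan–Lovász–Simonovits lemma of Nazarov, Sodin and Volberg [19], Section 1. Let $\nu$ be a log-concave probability measure on a compact convex set $\mathcal B\subset\mathbf R^n$. Let $E\subset\mathcal B$ be closed and let $N>1$. Let $E_N$ consist of those $w\in E$ such that $E$ occupies a fraction at least $1-1/N$ of every segment in $\mathcal B$ through $w$. Then $\nu(E_N)\le\nu(E)^N$.

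**LEMMA 4.2 (Small balls).** *For every $k$ there is $C_k$ such that*

$$\mathbb P\big(|\langle\ell,A_1y\rangle|\le e^{-C_ka}|\ell||y|\big)\le a^{-k}$$

*whenever $a\ge\max\{h_-(y),h_-(\ell),\log(1/\varepsilon),C_k\}$.*

PROOF. Let $\ell,y$ be unit vectors and put $F(w)=\langle\ell,A(w)y\rangle$. By Lemma 4.1 and the Paley–Zygmund inequality, $\gamma(|F|>e^{-Ca})>e^{-Ca}$. By Fernique's theorem there is a ball $\mathcal B\subset\mathbb W$ of radius $C'\sqrt a$ whose complement has measure less than $e^{-Ca}/2$. These facts persist for large partial sums of an orthonormal expansion of $W$. We may therefore argue in finite dimensions and pass to the limit.

Suppose $|F(w_0)|>e^{-Ca}$. Parametrize a segment in $\mathcal B$ through $w_0$ by an interval of length one, with $\zeta=0$ at $w_0$. As a function of $\zeta$, $F$ is entire, and $|F|\le e^{Ca}$ on $|\zeta|\le\sqrt a$. By Jensen's formula it has $n\le Ca/\log a$ zeros $\zeta_i$ in $|\zeta|\le4$.

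Write $F=F_1\prod_i(\zeta-\zeta_i)$. The maximum principle on $|\zeta|=5$ gives $|F_1|\le e^{Ca}$ in that disc, while $|F_1(0)|\ge e^{-Ca}$. By Harnack's inequality, $|F_1|\ge e^{-Ca}$ on $|\zeta|\le1$. By Pólya's inequality, the real set where $\prod_i|\zeta-\zeta_i|<t^n$ has length at most $4t$. Take $4t=a^{-k-2}$, so that $t^n\ge e^{-C_ka}$.

It follows that $w_0\in E_N$, where $E=\mathcal B\cap\{|F|\ge e^{-C_ka}\}$ and $N=a^{k+2}$. The quoted lemma gives $\gamma(E\mid\mathcal B)^N\ge e^{-Ca}$. Hence $\gamma(E^c\mid\mathcal B)\le Ca^{-k-1}$, and the result follows on enlarging $C_k$. □

## 5. Growth of linear solutions.

The estimates (3.5) and Lemma 4.2 are symmetric under taking adjoints. So the results of this section also hold for the i.i.d. sequence $(A_n^*)$. Note that $A_{m,n}^*$ has the law of a product of $n-m$ terms of that sequence.

For $y_n=A_{0,n}y$ we have

$$y_n=U^ny+r_n,\qquad|r_n|_\sigma\le\sum_{i\le n}K_i|y_{i-1}|.\tag{5.1}$$

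Say that $\mathbf G(T,\theta,a,\varrho)$ holds if the following is true for both sequences: with probability at least $1-\varrho$, there is a unit vector $z$ such that $|A_{0,T}z|\ge e^{\theta T}$ and $h_-(A_{0,T}z)\le a$.

**LEMMA 5.1.** (a) *If $0<\theta<\Lambda$ and $\delta>0$, then $\mathbf G(T,\theta,\delta T,\delta)$ holds for all large $T$.*

(b) *If $\mathbf G(T,\theta,a,\varrho)$ holds and $a\ge\max\{h_-(y),\log(1/\varepsilon),C\}$, then $|A_{0,T+1}y|\ge e^{\theta T-Ca}|y|$ with probability at least $1-\varrho-a^{-4}$.*

PROOF. For (a), choose $z$ with $|A_{0,T}z|\ge\|A_{0,T}\|/2$. By Kingman's theorem, both $\|A_{0,T}\|$ and $\sum_{i\le T}K_i\|A_{0,i-1}\|$ equal $e^{\Lambda T+o(T)}$. Now use (5.1) and (4.1).

For (b), choose $z$ measurably so that $\ell=A_{1,T+1}^*z$ has the two stated properties. This vector is independent of $A_1$, and $|A_{0,T+1}y|\ge|\langle\ell,A_1y\rangle|$. Apply Lemma 4.2. □

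**LEMMA 5.2.** *If $\Lambda>0$, then $\sup_n\|h_+(y_n)\|_{L^q(\Omega)}\le C_q(1+h_+(y))$ for every $q$.*

PROOF. Let $a=h_+(y)$ be large. Put $T=\lceil Ma\rceil$, where $M$ is so large that $\Lambda T/2-Ca\ge2a$, with $C$ from Lemma 5.1(b). Let $\tau$ be the first time that $|y_n|\ge e^{2a}|y|$, stopped at $T+1$.

By Lemma 5.1 this level is reached with probability tending to one as $a\to\infty$, uniformly in $y$. When it is reached, (5.1) gives $h_+(y_\tau)\le\log(1+\sum_{i\le T+1}K_i)$. In every case $h_+(y_\tau)\le a+2\Sigma_{0,T+1}$. Thus, for each $q$ there is $a_q$ such that

$$\|h_+(y_\tau)\|_{L^q}\le a/2\quad\text{and}\quad\tau\le Ca\qquad\text{whenever }a\ge a_q.$$

Iterating, the first positive time at which $h_+\le a_q$ has $L^q$ norm at most $C_q(1+h_+(y))$.

Now decompose according to the last visit $m\le n$ to $\{h_+\le a_q\}$. An excursion of length at least $j$ has probability at most $C_qj^{-q}$, and $h_+(y_n)\le a_q+2\Sigma_{m,n}$. By the Cauchy–Schwarz inequality, these terms contribute at most $C\sum_jj^{q'-q/2}$ to the moment of order $q'$. The sum is finite if $q>2q'+2$. The event of no visit contributes at most $C(1+h_+(y))^{q'}$ in the same way. □

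Events depending on a large parameter $T$ will be said to hold *with overwhelming probability* if they fail with probability $O(T^{-k})$ for every $k$. This property survives polynomially many intersections.

**THEOREM 5.3.** *Suppose $\Lambda>0$, and let $\kappa>0$.*

(a) *Uniformly in unit vectors $y$, with overwhelming probability,*

$$\max_{n\le t}\|A_{0,n}\|\le e^{(1+h_-(y))T^\kappa}\max_{n\le t}|A_{0,n}y|\qquad\text{for all }t\le T.$$

(b) *On an enlarged probability space there is a martingale $M_n$, with $M_0=0$ and with stationary ergodic increments having all moments, such that with overwhelming probability*

$$\big|\log\|S_{m,n}\|-\lambda(n-m)-(M_n-M_m)\big|\le T^\kappa\qquad\text{for all }m\le n\le T.$$

*If $\lambda=0$, then $\mathbb EM_1^2>0$.*

PROOF. (a) We may assume $\sum_{i\le T}K_i\le T^2$. Let $\Pi$ project onto the first $N$ modes. By Weyl's law we can choose $N\le T^C$ with $|(1-\Pi)r|\le|r|_\sigma/(2T^2)$ for all $r$. Then (5.1) gives

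$$\max_{n\le t}\|A_{0,n}\|\le2+2\max_{n\le t}\|\Pi A_{0,n}\|.$$

Let $z$ run through the normalized vectors $(e_j,0)$ and $(0,e_j)$, $j\le N$. By Lemma 5.2, all the vectors $\ell=A_{1,n}^*z$, $n\le T$, have $h_+(\ell)\le T^{\kappa/3}$ with overwhelming probability. They are independent of $A_1$. So Lemma 4.2 gives, with overwhelming probability,

$$|A_{0,n}y|\ge|\langle\ell,A_1y\rangle|\ge e^{-(1+h_-(y))T^{\kappa/2}}|\ell|.$$

Since $\|\Pi A_{0,n}\|\le2NK_1\max_z|A_{1,n}^*z|$, part (a) follows.

(b) The chains $y_n/|y_n|$ for the two sequences are Feller on the unit sphere, and they are tight by Lemma 5.2. Hence they have ergodic stationary laws $\nu$ and $\nu^*$ under which $h_+$ has all moments. As in the finite-dimensional theory (cf. [4]), put

$$\psi(y)=\int\log|\langle\ell,y\rangle|\,\nu^*(d\ell).$$

By stationarity, $\ell$ may be replaced here by $A_1^*\ell/|A_1^*\ell|$. Lemma 4.2 then shows that

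$$\log|y|-C(1+h_+(y))\le\psi(y)\le\log|y|.\tag{5.2}$$

Stationarity also gives $\mathbb E\psi(A_1y)=\psi(y)+\Lambda'$, where $\Lambda'=\int\mathbb E\log|A_1^*\ell|\,d\nu^*$.

Take $y_0$ with law $\nu$, independent of the noise, and set $M_n=\psi(y_n)-\psi(y_0)-\Lambda'n$. This is a martingale with the stated properties. For any $\kappa'>0$, by (5.2) and Burkholder's inequality, with overwhelming probability,

$$h_+(y_n)\le T^{\kappa'},\qquad\big|\log|y_n|-\Lambda'n-M_n\big|\le T^{\kappa'},\qquad|M_n-M_m|\le(n-m)^{1/2}T^{\kappa'}$$

for all $m\le n\le T$. Clearly $\Lambda'\le\Lambda$, and (a) gives $\Lambda\le\max(\Lambda',0)$. So $\Lambda'=\Lambda>0$.

The last display now implies $\max_{i\le n}|y_i|\le e^{CT^{2\kappa'}}|y_n|$. Apply (a) from time $m$ to the vector $y_m/|y_m|$. We obtain

$$0\le\log\|A_{m,n}\|-\log(|y_n|/|y_m|)\le CT^{2\kappa'},$$

which proves the estimate.

Finally, suppose $\lambda=0$ and $M\equiv0$. Then (5.2) gives $\|S_{0,n}\|\ge e^{\psi(y_0)}$ a.s. for all $n$. Since $y_0$ is independent of the noise, this contradicts the last assertion of Lemma 3.2. □

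## 6. Asymptotic stability of the null solution.

**THEOREM 6.1 (Almost sure stability).** *If $\lambda<0$, then $\limsup t^{-1}\log|x_t|\le\lambda$ a.s. for every initial state.*

PROOF. Fix $\lambda'\in(\lambda,0)$. Choose $N$ and $\kappa>0$ with $\mathbb E\log(\|S_{0,N}\|+\kappa)<N\lambda'$. By (3.7) for intervals of length $N$,

$$|x_{(n+1)N}|\le\big(\|S_{nN,(n+1)N}\|+K_n'|x_{nN}|\big)|x_{nN}|\qquad\text{if }|x_{nN}|\le1,$$

where $K_n'=e^{o(n)}$ a.s. By the law of large numbers there is a random radius, a.s. positive, inside which $K_n'|x_{nN}|\le\kappa$ for all $n$. Such solutions satisfy $\limsup t^{-1}\log|x_t|\le\lambda'$, by (3.6).

This shift-invariant event therefore has probability at least $1/2$ for all data in some small ball. By Lemma 3.2 its probability is bounded below on all of $\mathcal H$. By Lévy's zero–one law it has probability one. □

**THEOREM 6.2 (Critical case).** *If $\lambda=0$, then $\delta_0$ is the only invariant probability measure of $P_1$, and $T^{-1}\int_0^T\mathbb E|x_t|^2dt\to0$.*

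PROOF. Suppose that $\mu$ is ergodic for $P_1$ with $\mu(\{0\})=0$. Choose $\delta$ with $\mu(|x|\ge\delta)>0$, and let $\tau$ be the first positive integer time at which $|x_n|\ge\delta$. By Kac's formula, $\mathbb E_x\tau<\infty$ for $\mu$-a.e. $x$. By Lemma 3.2, $\mu$ charges every ball about zero. Hence

$$\mathcal T(L)=\inf\{\mathbb E_x\tau:|x|\le e^{-L}\}<\infty\qquad\text{for all }L.$$

Here $\Lambda=\alpha>0$, so Theorem 5.3 applies with $T=\lceil L^3\rceil$. With probability tending to one as $L\to\infty$,

$$K_n\le L,\qquad\|S_{m,n}\|\le e^{M_n-M_m+L^{1/3}}\qquad(m\le n\le T).$$

Let $\tau'$ be the exit time of $M$ from $(-11L/10,\,3L/4)$. By the invariance principle for martingales with stationary ergodic square-integrable increments [5], $M_{\lfloor L^2t\rfloor}/L$ converges in law to a nondegenerate Brownian motion. So $L^{7/4}\le\tau'\le T$ with probability tending to one. The probability of leaving through the lower end tends to $15/37>1/3$.

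Let $|x|\le e^{-L}$. On the events above we claim that

$$|x_n|\le2e^{M_n+L^{1/3}-L}\qquad(n\le\tau').\tag{6.1}$$

Indeed, (3.7) gives

$$|x_n-S_{0,n}x|\le\sum_{i\le n}\|S_{i,n}\|K_i|x_{i-1}|^2,\tag{6.2}$$

and $\|S_{i,n}\|\le e^\alpha K_i\|S_{i-1,n}\|$. If (6.1) holds before time $n$, the sum is at most $e^{M_n+L^{1/3}-L}\cdot CL^5e^{-L/4+2L^{1/3}}$. This proves (6.1) by induction.

Thus $|x_n|<\delta$ before $\tau'$, and $|x_{\tau'}|\le e^{-2L}$ if the exit is through the lower end. By the strong Markov property, for all large $L$,

$$\mathcal T(L)\ge\tfrac12L^{7/4},\qquad\mathcal T(L)\ge\tfrac13\mathcal T(2L).$$

Since $2^{7/4}>3$, iteration gives $\mathcal T(L)=\infty$, a contradiction.

The time averages of the laws of $x_n$ are tight, so they converge to $\delta_0$. Lemma 3.2 and (3.6) give the last assertion. □

## 7. Invariant measures.

From now on $\lambda>0$. Call $-\log|x|$ the *depth* of $x$. Let $H(x)$ be the least $H\ge0$ for which $x=x'+r$ with $|x'|\le|x|/4$ and $|r|_\sigma\le e^H|x|$. It is finite for every $x\ne0$, and $H\le h_+$.

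**LEMMA 7.1 (Escape from zero).** *Let $L_1$ be large, and let $x$ have depth $L\ge2L_1$. With probability at least $1-C_kL_1^{-k}$, for every $k$, there is $n\le C(L+H(x)^2)$ such that*

$$e^{-L_1}\le|x_n|\le1,\qquad h_-(x_n)\le L_1.$$

PROOF. *Step 1. Waiting at high frequency.* Let $\tau_0$ be the first $n\ge0$ with $h_-(x_n)\le\sqrt{L+n}$. With overwhelming probability in $L$, we have $K_n\le L+n$ for all $n$. For $n<\tau_0$, (3.5) and (3.7) then give

$$|x_{n+1}-e^{-\alpha}Ux_n|\le C(L+n)\big(e^{-\sqrt{L+n}}+|x_n|\big)|x_n|.$$

These relative errors are summable. By induction,

$$|e^{\alpha n}x_n-U^nx|\le|x|/10\qquad(n\le\tau_0).$$

By (4.1) and the definition of $H$, this forces $h_-(x_n)\le H(x)+1$ for $n\le\tau_0$. Hence $\tau_0\le(H(x)+1)^2+1$. At time $\tau_0$ the depth is $L'=L+\alpha\tau_0+O(1)$, and $h_-(x_{\tau_0})\le(L')^{2/3}$.

*Step 2. Growth.* Now let $x$ have large depth $L$, with $h_-(x)\le L^{2/3}$. Put $y_n=S_{0,n}x$ and $t=\lceil(L/2+L^{3/4})/\lambda\rceil$. By Theorem 5.3 and Burkholder's inequality, the following hold with overwhelming probability:

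- $K_n\le L$ and $\|S_{m,n}\|\le e^{\lambda(n-m)+L^{2/3}}$ for $m\le n\le t$;
- $|A_{0,n}x|\ge e^{\Lambda t-L^{3/4}}|x|$ for some $n\le t$.

For the latter $n$ we have $|y_n|\ge e^{-L/2}$. Let $\tau\le t$ be the first time at which $|y_n|$ reaches this level. Induction in (6.2) gives

$$|x_n|\le2e^{\lambda n-L+L^{2/3}},\qquad|x_n-y_n|\le e^{2\lambda n-2L+4L^{2/3}}\qquad(n\le t).$$

Hence $|x_\tau-y_\tau|\le e^{-L+3L^{3/4}}$, which is much smaller than $|y_\tau|$.

By (5.1), $y_\tau=e^{-\alpha\tau}U^\tau x+r$ with $|r|_\sigma\le tL|y_\tau|$. So (4.1) gives $h_-(x_\tau)\le C\log L$. Also $|y_\tau|\le Le^{-L/2}$. Thus $x_\tau$ has depth in $[L/3,2L/3]$ and again satisfies the hypothesis of this step.

Repeat Step 2 until the depth is at most $L_1$. The depths decrease geometrically. So the total time is $O(L')$ and the total probability of failure is $O(L_1^{-k})$. □

**THEOREM 7.2 (Existence).** *If $\lambda>0$, then $P_1$ has an ergodic invariant probability measure $\mu$ with $\mu(\{0\})=0$.*

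PROOF. On $\mathcal H^\sigma\setminus\{0\}$ define

$$\mathfrak m(x)=\log(2+|x|_\sigma)+\log^+(1/|x|).$$

Its sublevel sets are compact subsets of $\mathcal H\setminus\{0\}$. Let $m=\mathfrak m(x)$ be large. By (3.9) there is $n_0=O(m)$ such that $\mathbb E|x_n|_\sigma\le C$ for $n\ge n_0$. Let $\tau$ be the first $n\ge n_0$ with $|x_n|\ge e^{-m/4}$, stopped at $\lceil C_2m^2\rceil$.

With overwhelming probability in $m$, we have $|x_n|_\sigma\le e^{m/8}$ throughout this range. By (3.6), with overwhelming probability the depth of $x_{n_0}$ is at most $Cm$, and then $H(x_{n_0})\le Cm$. If that depth exceeds $m/4$, apply Lemma 7.1 with $L_1=m/8$. For $C_2$ large, it follows that $\mathfrak m(x_\tau)\le m/2$ with overwhelming probability.

By (3.6) and (3.9), $\|\mathfrak m(x_\tau)\|_{L^4}\le Cm^2$. Hence there is $m_0$ such that

$$\mathbb E\,\mathfrak m(x_\tau)^2\le\tfrac12\mathfrak m(x)^2,\qquad\tau\le C\mathfrak m(x)^2\qquad\text{if }\mathfrak m(x)>m_0.$$

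Iterating, the mean hitting time of $\mathcal C=\{\mathfrak m\le m_0\}$ is at most $C\mathfrak m(x)^2$. Since $\mathbb E\,\mathfrak m(x_1)^2$ is bounded on $\mathcal C$, so is the mean return time. Therefore

$$\liminf_n n^{-1}\sum_{i<n}P_i(x,\mathcal C)>0\qquad(x\in\mathcal C).$$

The averaged laws are tight. Any limit is invariant and charges $\mathcal C$, and so does one of its ergodic components. □

## 8. Uniqueness and convergence.

The noise vanishes wherever $u$ does, so we first show that $u$ has few zeros.

**LEMMA 8.1.** *Let $\Psi$ be a real analytic map from the path space on $[0,t]$ to $L^2(D)$. Suppose that its values on the support of the noise span a dense subspace. Then, almost surely, $\Psi(W)\ne0$ a.e. in $D$.*

PROOF. Expand $W$ in independent Gaussian coordinates. When one coordinate varies, the power series of $\Psi$ converge absolutely a.e. in $D$. So, for a.e. $\xi\in D$, the value $\Psi(W)(\xi)$ is analytic in that coordinate, and it vanishes either identically or on a null set.

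By Fubini's theorem and Kolmogorov's zero–one law, $\mathbb P(\Psi(W)(\xi)=0)\in\{0,1\}$ for a.e. $\xi$. By continuity, all values of $\Psi$ on the support vanish on the set where this probability is one. That set must be null. □

The short-time controls in the next proof are of the kind used in [3, 20].

**LEMMA 8.2 (Controllability).** *For $x\ne0$ and $t\ge2$, the states $\Phi_t(x,w)$ with Cameron–Martin $w$ are dense in $\mathcal H$. Consequently $u_t\ne0$ a.e. in $D$, almost surely.*

PROOF. Solutions depend continuously on the potential $\dot w\in L^1(0,t;L^3)$. By (3.4) we may therefore use any such potential. A linear solution with potential $Q$ solves the nonlinear equation with potential $Q-g(u)/u$, which also belongs to this space. So we may assume $g=0$.

Let $(u_*,v_*)$ be the state that the uncontrolled flow carries to the target in time $t-1$. It suffices to approach $(u_*,v_*)$ in a time arbitrarily close to one.

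By Lemmas 4.1 and 8.1, at time one we can approach a state $(u,v)$ with $u\ne0$ a.e. The potential $\varphi/\tau$, applied for a time $\tau\to0$, changes this state to $(u,v+\varphi u)$, as (3.3) shows. The functions $\varphi u$, $\varphi\in C^1$, are dense in $L^2$. So the velocity can be reset at will.

Reset it to $(u_*-u)/\tau+\epsilon e_1$ and let the state evolve freely for time $\tau$. The position tends to $u_*$ in $H_0^1$ as $\tau\to0$. For all but countably many $\epsilon$ it is nonzero a.e. We can then reset the velocity to $v_*$.

The last assertion follows from Lemma 8.1. □

In the next lemma the compact part of the derivative is cancelled by a finite-dimensional shift of the noise. This idea is taken from [13, 16, 17].

**LEMMA 8.3 (Asymptotic coupling).** *Let $\mu$ be as in Theorem 7.2. For $\mu$-a.e. $x_*$ and every bounded Lipschitz function $F$,*

$$\lim_{\delta\to0}\ \sup_{|y-x_*|<\delta}\ \limsup_{n\to\infty}|P_nF(y)-P_nF(x_*)|=0.$$

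PROOF. *Step 1. Dense range.* Let $\mathcal J_{t,1}$ be the flow of the variational equation. For a Cameron–Martin path $h$,

$$D_w\Phi\,h=\int_0^1\mathcal J_{t,1}(0,u_t\dot h_t)\,dt.$$

Suppose $\ell$ is orthogonal to all these vectors, and write $\mathcal J_{t,1}^*\ell=(r_t,q_t)$. By (3.4), $q_tu_t=0$ a.e. By stationarity and Lemma 8.2, for $\mu\otimes\gamma$-a.e. $(x,w)$ we have $u\ne0$ a.e. on $[0,1]\times D$. Then $q=0$. The adjoint equation $\dot q=\Delta r+\alpha q$ gives $r=0$, so $\ell=0$.

*Step 2. One step.* Fix $\theta\in(e^{-\alpha},1)$. By Step 1 and Lemma 3.1, for a.e. $(x,w)$ there is a finite-rank operator $\Gamma$, with values in the Cameron–Martin space, such that $\|D_x\Phi-D_w\Phi\,\Gamma\|<\theta$. Hence, for $(x,w)$ in a small ball about this point and for small $z$,

$$|\Phi(x+z,w-\Gamma z)-\Phi(x,w)|\le\theta|z|.\tag{8.1}$$

Monotone functions are differentiable almost everywhere. So we can choose the radius such that the $t$-neighborhood of the boundary sphere has $\mu\otimes\gamma$-measure $O(t)$.

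Cover all but a set of small measure by finitely many such balls, and make them disjoint. This defines a piecewise constant function $\Gamma(x,w)$, which we set to zero outside the balls. Let $\partial$ be the union of the boundary spheres.

Outside the balls we use the Lipschitz bound of Lemma 3.1, whose logarithm is $\mu\otimes\gamma$-integrable. If the uncovered set is small enough, there is $\delta_1>0$ such that for $|z|\le\delta_1$ the left side of (8.1) is at most $e^{\vartheta(x,w)}|z|$, where $\int\vartheta\,d(\mu\otimes\gamma)<0$.

*Step 3. Iteration.* Let $x_n$ be the stationary solution. Define

$$W_{n+1}'=W_{n+1}-\Gamma(x_n,W_{n+1})z_n,\qquad y_{n+1}=\Phi(y_n,W_{n+1}'),\qquad z_n=y_n-x_n.$$

By the ergodic theorem there is an a.s. finite $\Theta$, not depending on $z_0$, such that $|z_n|\le\Theta e^{-cn}|z_0|$ for all $n$ whenever $\Theta|z_0|\le\delta_1$.

Given the past, $W_{n+1}'$ is a piecewise translate of $W_{n+1}$. By the Cameron–Martin theorem, the total variation distance between its conditional law and $\gamma$ is at most

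$$d_n=C|z_n|+C\gamma\{w:\operatorname{dist}((x_n,w),\partial)\le C|z_n|\}.$$

The series $\sum_n\gamma\{w:\operatorname{dist}((x_n,w),\partial)\le e^{-cn}\}$ has finite expectation. By dominated convergence, $\sup_{|z_0|<\delta}\sum_nd_n\to0$ a.s. as $\delta\to0$. For $\mu$-a.e. $x_*$ these statements also hold conditionally on $x_0=x_*$.

Given $\eta>0$, stop shifting the noise as soon as $|z_n|>\delta_1$ or $\sum_{i\le n}d_i>\eta$. The resulting noise sequence has a law within $\eta$ of $\gamma^{\otimes\mathbf N}$ in total variation. For small $\delta$, with probability at least $1-\eta$ we never stop, and then $z_n\to0$. The upper limit in the lemma is therefore at most $4\eta\sup|F|$. □

**THEOREM 8.4 (Uniqueness and convergence).** *If $\lambda>0$, then $P_t(x,\cdot)\to\mu$ weakly for every $x\ne0$. The measure $\mu$ has full support, and it is the only invariant probability measure of $(P_t)$ on $\mathcal H\setminus\{0\}$.*

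PROOF. The sets $\mathcal K_R=\{|x|\le R,\ |x|_{-\sigma}\ge1/R\}$ are weakly compact and exhaust $\mathcal H\setminus\{0\}$. By Lemmas 3.2 and 7.1, for large $R$ the probability of hitting $\mathcal K_R$ is bounded below on $\mathcal H\setminus\{0\}$. So every nonzero solution a.s. visits $\mathcal K_R$ at infinitely many integer times.

Let $\mathcal O$ be an open ball of radius $\delta$. Choose an integer $T\ge2$ with $2Re^{-\alpha T}<\delta/3$. For each $x\in\mathcal K_R$, Lemma 8.2 gives a control that ends within $\delta/4$ of the center. By the last assertion of Lemma 3.1, that control ends within $2\delta/3$ of the center for all data in a weak neighborhood of $x$ in $\mathcal K_R$. A finite subcover and Lipschitz dependence on $w$ give

$$\inf_{x\in\mathcal K_R}P_T(x,\mathcal O)>0.\tag{8.2}$$

In particular $\mu$ has full support.

Let $x_n$ start from $x\ne0$, and let $x_n'$ be an independent stationary solution with law $\mu$. Condition on the visit times of $x_n$ to $\mathcal K_R$. By Fatou's lemma, the two solutions are in $\mathcal K_R$ together infinitely often with probability at least $\mu(\mathcal K_R)$. By (8.2) and the conditional Borel–Cantelli lemma, on that event they a.s. enter $\mathcal O$ together. Letting $R\to\infty$, the first such time is a.s. finite.

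Center $\mathcal O$ at a point $x_*$ from Lemma 8.3. Apply the strong Markov property at this time and let $\delta\to0$. We obtain $P_nF(x)\to\int F\,d\mu$ for every bounded Lipschitz $F$.

Thus $\mu$ is the only invariant law of $P_1$ on $\mathcal H\setminus\{0\}$. Since $\mu P_t$ is another, $\mu P_t=\mu$. The joint continuity of $P_tF(x)$ extends the convergence to real times. □

This completes the proof of Theorem 2.1.

## 9. Examples.

Let $r_0=\sup_D\sum_j\varphi_j^2$. We first observe that

$$2\alpha(\eta_1-f'(0))>r_0\quad\Longrightarrow\quad\lambda<0.\tag{9.1}$$

Under this condition $\mathcal Q=|x|^2+(\alpha^2-f'(0))\|u\|^2$ is equivalent to $|x|^2$. Along linear solutions its drift is at most

$$-2\alpha\big(\|\partial_tu\|^2+\|\nabla u\|^2-f'(0)\|u\|^2\big)+r_0\|u\|^2\le-c\mathcal Q.$$

So each linear solution decays exponentially in mean square. If $\Lambda>0$, Theorem 5.3(a) gives $\lambda<0$. Otherwise $\lambda=-\alpha$.

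In both examples, $W^1$ is any field satisfying (A2) and (A3).

**EXAMPLE 1.** Let $f(u)=-u^3$. Without noise, all solutions decay for every $\alpha>0$. Take $W=c\beta(t)+\epsilon W^1$, where $c\ne0$ is arbitrary and $\beta$ is an independent Brownian motion.

For $\epsilon=0$ and $b=0$ the modes decouple, and the first satisfies $\ddot z=-\eta_1z+cz\dot\beta$. The support of its time-one matrix generates a closed group containing the shears $(z,\dot z)\mapsto(z,\dot z+az)$ and their conjugates under the free motion. This group is $SL(2,\mathbf R)$. By Furstenberg's theorem [12], the exponent is then positive.

By Theorem A.2, for small $\epsilon>0$ the exponent $\Lambda$ is positive at $b=0$ and continuous in $b$. Since $\lambda=\Lambda(\alpha^2)-\alpha$, we have $\lambda>0$ for all small $\alpha$. By (9.1), $\lambda<0$ for $\alpha>r_0/(2\eta_1)$. By continuity, $\lambda=0$ for some intermediate $\alpha$. All three cases of Theorem 2.1 therefore occur, and the equilibrium $\mu$ is created by the noise.

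**EXAMPLE 2.** Let $f(u)=ku-u^3$ with $k>\eta_1$, and let $W=\epsilon W^1$. By Theorem A.2,

$$\lambda\to\sqrt{\alpha^2+k-\eta_1}-\alpha>0\qquad(\epsilon\to0).$$

For weak noise, all nonzero solutions therefore converge in law to a single measure. By uniqueness this measure is symmetric under $u\mapsto-u$, although the deterministic equation has two stable equilibria of opposite sign.

## APPENDIX

We show that growth at one finite scale bounds $\Lambda$ from below. The induction is modeled on the multiscale analysis of random Schrödinger operators [10].

**LEMMA A.1.** *Let $0<\eta<\theta_0/2$. There is $\delta>0$ with the following property. If $\mathbf G(T,\theta_0,\delta T,\delta)$ holds for some $T\ge\max\{\delta^{-2},\delta^{-1}\log(1/\varepsilon)\}$, then $\Lambda\ge\theta_0-\eta$. The number $\delta$ does not depend on $\varepsilon$, and it is uniform when $b$ and the sum in (A2) stay bounded.*

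PROOF. Suppose $\mathbf G(T,\theta,a,\varrho)$ holds with

$$\theta_0/2\le\theta\le\theta_0,\qquad\max\{\sqrt T,\log(1/\varepsilon)\}\le a\le\delta_1T,\qquad1/T\le\varrho\le\delta_1,\tag{A.1}$$

where $\delta_1$ is a small constant. Throughout we discard the event that $\Sigma_{m,m+T+1}>CT$ for some $m\le T^2$. Its probability is at most $CT^2e^{-T}$.

A *trial* starts from a vector with $h_-\le a$. It stops when the norm has been multiplied by $e^{\theta T-Ca}$, or else after $T+1$ steps. It succeeds if that level is reached, the duration is at least $cT$, and the sum of the $K_n$ during the trial is at most $T^2$. By Lemma 5.1(b), a trial fails with probability at most $2\varrho$. After a success, (5.1) and (4.1) give $h_-\le\log(2T^2)\le a$, so another trial can begin. At all times during a trial, $h_-\le C_3T$.

Start from the first mode and run trials up to time $MT$, where $M$ is a large constant. Requiring all of them to succeed gives $\mathbf G(MT,\theta_0/8,C_3T,CM\varrho)$. If $M$ is large enough, the same trial argument at this scale provides a *repair*. Starting from any vector with $h_-\le C_3T$, with probability at least $1-CM\varrho$ we reach a vector of larger norm with $h_-\le a$, within time $MT+1$.

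Now put $Y=\lceil\varrho^{-1/4}\rceil$ and run trials up to time $YT$, making a repair after the first failure. There are at most $CY$ trials. The probability of a second failure or of an unsuccessful repair is at most $C(Y\varrho)^2\le C\varrho^{3/2}$. One failure and its repair cost at most $CT$, both in time and in the logarithm of the norm. We conclude that

$$\mathbf G\big(YT,\ \theta-Ca/T-C/Y,\ CT,\ \varrho^{5/4}\big)$$

holds.

For small $\delta$, the new parameters again satisfy (A.1), and the total loss in $\theta$ over all iterations is at most $C\delta^{1/4}<\eta$. So $\|A_{0,T}\|\ge e^{(\theta_0-\eta)T}$ with probability tending to one along a sequence $T\to\infty$. □

**THEOREM A.2.** *Under Conditions A, $\Lambda$ is a continuous function of $b$. If $W=W^0+\epsilon W^1$ with independent fields, where $W^0$ satisfies (A2) and $W^1$ satisfies (A2) and (A3), then $\Lambda$ converges as $\epsilon\to0$ to the exponent $\Lambda_0$ for $W^0$.*

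PROOF. Upper semicontinuity follows in both cases from $\Lambda=\inf_nn^{-1}\mathbb E\log\|A_{0,n}\|$. Since $\Lambda\ge0$, lower semicontinuity need only be checked where the limiting exponent is positive.

For dependence on $b$, Lemma 5.1(a) verifies the hypothesis of Lemma A.1, with room to spare, at a fixed large $T$. It then holds for nearby $b$ by continuity of $A_{0,T}$.

For the second assertion, take $0<\theta_0<\Lambda_0$, and let $\delta$ be given by Lemma A.1. Condition (A3) holds with $\varepsilon=c\epsilon$. Put $T=\lceil\delta^{-1}\log(1/\varepsilon)\rceil$. By submultiplicativity and the law of large numbers over long blocks,

$$\|A_{m,n}^0\|\le e^{\Lambda_0(n-m)+o(T)}\qquad\text{uniformly for }m\le n\le T.$$

Also $\|A_n^\epsilon-A_n^0\|\le\epsilon K_n$, with $K_n$ now depending on both fields, and $\epsilon\le Ce^{-\delta T}$. Duhamel's formula gives

$$\|A_{m,n}^\epsilon-A_{m,n}^0\|\le e^{\Lambda_0(n-m)-\delta T/2}\qquad(m\le n\le T)$$

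with probability tending to one. The proof of Lemma 5.1(a) therefore yields $\mathbf G(T,\theta_0,\delta T,\delta)$ for small $\epsilon$. Lemma A.1 completes the proof. □
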